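\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pc}{\preccurlyeq}

\begin{document}

\title[Descents over arbitrary finite fields]{Descents of irreducible representations of classical groups over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

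\begin{abstract}
We determine the Bessel multiplicities of all irreducible representations of orthogonal groups over every finite field, including fields of characteristic two, and the Fourier--Jacobi multiplicities for symplectic groups over every finite field of odd characteristic. All first descents follow. The general branching law was previously known for sufficiently large odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Gan--Gross--Prasad problem \cite{GGP} asks how a Bessel or Fourier--Jacobi coefficient of an irreducible representation of a classical group decomposes under a smaller classical group. The smallest group on which such a coefficient survives carries the first descent.

Over a finite field $\F=\F_q$, Liu and Wang \cite{LW} found the first descents of the unipotent cuspidal representations of orthogonal and symplectic groups. Wang \cite{W1,W2,W3} then computed the multiplicities for all irreducible representations, and his law underlies recent work on wavefront sets \cite{W4,LiW}. These papers use the theta correspondence and auxiliary characters in general position, and they assume that $q$ is odd and sufficiently large. Some special descents over small fields appear in \cite{AM}. We know of no general law for small $q$ or in characteristic two.

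In this paper we prove the law for orthogonal and symplectic groups with no condition on the size of the field, and in the Bessel case with no condition on its characteristic. For even $q$ it includes the restriction from $\Sp_{2n}(q)$ to $\OO^\pm_{2n}(q)$.

The shape of the answer is due to Wang, but our proof uses neither his results nor the theta correspondence. It borrows the following ideas. The orbit decomposition in Section \ref{s4} is that of \cite[Theorems 15.1, 16.1]{GGP}. The passage to extension fields in Section \ref{s5} is Reeder's method \cite{R}, developed for Fourier--Jacobi models in \cite{LMS}. Pan \cite{P} recovered the Howe correspondence from its uniform projection, as we do for cuspidal symbols in Section \ref{s6}. The Hecke operator of Section \ref{s2} is used to study theta lifts in \cite{MQZ} and to separate characters in \cite{LSZ}. The new steps are a trace identity for reflections (Lemma \ref{trace}) and a positivity argument (Proposition \ref{red}).

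Throughout, $\psi$ is a nontrivial additive character of $\F$, and $\one(\cdot)$ is $1$ or $0$ according as its argument is true or false.

\subsection{Bessel descent}
In \emph{case} (B), $q$ is arbitrary and $\tilde V$ is a quadratic space of large even dimension, with quadratic form $Q$ and nondegenerate polar form $(\,,)$. For a subspace $V$, let $G(V)$ be the group of isometries of $\tilde V$ fixing $V^\perp$ pointwise. Call $V$ a \emph{space} if $Q$ has no nontrivial zero on $V\cap V^\perp$. Spaces are taken up to isometry, and $\Irr(V)=\Irr G(V)$.

We have $G(V)=\OO(V)$ unless $q$ is even and $\dim V=2n+1$, when $G(V)=\SO(V)\times\mathbb Z/2$ with $\SO(V)\cong\Sp_{2n}(q)$. In all cases $\SO(V)$ is the kernel of a sign character of $G(V)$.

Let $\dim V=\dim W+2\ell+1$. Write $V=X\oplus V_0\oplus X^\vee$ with $X\oplus X^\vee$ split of dimension $2\ell$, and embed $W$ in $V_0$ as a hyperplane. Choose $f\in\tilde V$ orthogonal to $X\oplus W\oplus X^\vee$ but not to $V_0$. Let $N\subset G(V)$ be the unipotent radical of the stabilizer of a full flag in $X$. It acts on $X\oplus\F f$ by unitriangular matrices, and we put $\nu(n)=\psi(\sum_i n_{i,i+1})$. For $\pi\in\Irr(V)$ and $\sigma\in\Irr(W)$, define
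\begin{equation}\label{mult}
m(\pi,\sigma)=m(\sigma,\pi)=\dim\Hom_{G(W)\ltimes N}(\pi,\sigma\otimes\nu).
\end{equation}
By Witt's theorem this is independent of the choices. For odd $q$ one can take for $f$ the anisotropic vector $v_0$ of \cite{LW}.

The $\ell$-th Bessel quotient of $\pi$ on $W$ is $\bigoplus_\sigma m(\pi,\sigma)\sigma$. The \emph{first occurrence index} $\ell_0(\pi)$ is the largest $\ell$ for which it is nonzero for some $W$, and the quotients with $\ell=\ell_0(\pi)$ are the \emph{first descents}.

\subsection{Fourier--Jacobi descent}
In \emph{case} (FJ), $q$ is odd and $\tilde V$ is symplectic. Define $G(V)$ as before, and call $V$ a space if its radical has dimension at most one. If $\dim V$ is even, then $G(V)=\Sp(V)$ and $\Irr(V)=\Irr\Sp(V)$.

If $V=W\oplus\F\xi$ with radical $\F\xi$, then $G(V)$ is the Jacobi group, the semidirect product of $\Sp(W)$ and a Heisenberg group. Such a space comes with the vector $\xi$ and an element $b$, which is $1$ or a fixed nonsquare. Let $\omega_b$ be the Weil representation of $G(V)$ on which $x\mapsto x+s(x,\xi)\xi$ acts by $\psi(bs)$, and put
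\[
\Irr(V)=\{\sigma\otimes\omega_b:\sigma\in\Irr\Sp(W)\}.
\]

Definition \eqref{mult} applies unchanged. For representations $\pi$ of $\Sp_{2n}(q)$ and $\sigma$ of $\Sp_{2n-2\ell}(q)$, $\ell\ge0$, the number $m(\pi,\sigma\otimes\omega_b)$ is the usual Fourier--Jacobi multiplicity. The index $\ell_0(\pi)$ and the first descents are defined using this $\ell$ and both values of $b$.

\subsection{Parameters of irreducible representations}
Let $\mathcal X$ be the set of characters $\rho$ of $\F^\times$ with $\rho^2=1$. Thus $\mathcal X=\{1,\chi\}$ for odd $q$ and $\mathcal X=\{1\}$ for even $q$. Let $\mathcal A$ be the set of orbits of Frobenius and inversion on $\bar\F^\times\setminus\{\pm1\}$. An orbit $a$ has $2\delta_a$ elements. Put $\epsilon_a=-1$ if it is a single Frobenius orbit, and $\epsilon_a=1$ otherwise.

Lusztig's Jordan decomposition attaches to $\pi$ a partition $\lambda_a(\pi)$ for each $a\in\mathcal A$. It indexes a unipotent character of a general linear group ($\epsilon_a=1$) or a unitary group ($\epsilon_a=-1$), with $(n)$ indexing the trivial character. For Jacobi groups we put $\lambda_a(\sigma\otimes\omega_b)=\lambda_{-a}(\sigma)$. There is also a symbol for each eigenvalue $\pm1$, that is, for each $\rho\in\mathcal X$. The order of its rows matters for branching, and we fix it by means of reflections.

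Let $\Sigma(V)$ be the set of $(v,s)\in V\times\F^\times$, subject to $sQ(v)=-1$ in case (B). We call $r_{v,s}:x\mapsto x+s(x,v)v$ a reflection in both cases. The element
\[
z^\rho_V=\frac1{q-1}\sum_{(v,s)\in\Sigma(V)}\rho(s)\,r_{v,s}
\]
is central in $\mathbb C[G(V)]$. Put $t=\sqrt q$ and $[d]=(t^d-t^{-d})/(t-t^{-1})$. Put $h(V)=\dim V$ in case (B) and $h(V)=\dim V+1$ in case (FJ). Let $\eta_\rho=1$, except that $\eta_\chi=t^{-1}\sum_x\psi(x^2)$ in case (FJ). Then $z_V^\rho/\eta_\rho$ is self-adjoint, and we define $\kappa_\rho(\pi)\in\mathbb R$ by
\[
\pi(z^\rho_V)=\eta_\rho\,t^{h(V)-1}\kappa_\rho(\pi).
\]

Write $\rho\rtimes\sigma$ for parabolic induction from $\GL_1\times G(W)$. Call $\pi$ \emph{$\rho$-reduced} if it occurs in no $\rho\rtimes\sigma$, and \emph{reduced} if this holds for all $\rho\in\mathcal X$. Sections \ref{s2} and \ref{s3} give the following description.

If $\pi_0$ is reduced, then $\kappa_\rho(\pi_0)=[d_\rho]$ for an integer $d_\rho$, and $|d_\rho|$ is the defect of the symbol. Every $\pi$ occurs in a representation induced from characters in $\mathcal X$ and a unique reduced $\pi_0$, and is indexed there by bipartitions $(\alpha_\rho,\beta_\rho)$. Here $((1),\emptyset)$ indexes the constituent of $\rho\rtimes\pi_0$ with the larger $\kappa_\rho$. Put
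\[
\Lambda_\rho(\pi)=(d_\rho,\alpha_\rho,\beta_\rho),\qquad -(d,\alpha,\beta)=(-d,\beta,\alpha).
\]
The data $(\lambda_a,\Lambda_\rho)$ are the \emph{parameter} of $\pi$. They determine $\pi$, and
\begin{equation}\label{rank}
\Big\lfloor\frac{\dim V}2\Big\rfloor=\sum_a\delta_a|\lambda_a|+\sum_\rho\Big(\Big\lfloor\frac{d_\rho^2}4\Big\rfloor+|\alpha_\rho|+|\beta_\rho|\Big).
\end{equation}
In case (B), $d_\rho\equiv\dim V \pmod 2$. In case (FJ), $d_\chi\equiv\dim V$ and $d_1\not\equiv\dim V \pmod 2$.

\subsection{Main result}
For partitions, write $\gamma\pc\lambda$ if $\lambda_i-1\le\gamma_i\le\lambda_i$ for all $i$, and put
\[
m_a(\lambda,\mu)=\Big|\sum_{\gamma\pc\lambda,\ \gamma\pc\mu}\epsilon_a^{|\gamma|}\Big|.
\]
Let $\sim$ be the symmetric relation generated by
\[
(d+1,\alpha,\beta)\sim(d,\alpha',\beta')\quad\text{if }\alpha\pc\alpha'\text{ and }\beta'\pc\beta .
\]

\begin{theorem}\label{main}
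Let $q$ be any prime power in case {\rm(B)}, and any odd prime power in case {\rm(FJ)}. For all $\pi\in\Irr(V)$ and $\sigma\in\Irr(W)$ with $\dim V-\dim W$ odd,
\begin{equation}\label{law}
m(\pi,\sigma)=\prod_{a\in\mathcal A}m_a\big(\lambda_a(\pi),\lambda_a(\sigma)\big)\prod_{\rho\in\mathcal X}\one\big(\Lambda_\rho(\pi)\sim\Lambda_\rho(\sigma)\big).
\end{equation}
In case {\rm(FJ)}, for an irreducible representation $\sigma$ of a symplectic group,
\begin{equation}\label{dict}
\Lambda_1(\sigma\otimes\omega_b)=\chi(-b)\Lambda_\chi(\sigma),\qquad
\Lambda_\chi(\sigma\otimes\omega_b)=\chi(b)\Lambda_1(\sigma).
\end{equation}
\end{theorem}

Let $l(\lambda)$ be the number of parts of $\lambda$, and let $\lambda^-$ be $\lambda$ with its first column removed. For $\Lambda=(d,\alpha,\beta)$, give $(d-1,\alpha,\beta^-)$ the weight $l(\beta)+\lfloor d/2\rfloor$, and give $(d+1,\alpha^-,\beta)$ the weight $l(\alpha)-\lceil d/2\rceil$. Let $r(\Lambda)$ be the larger weight, and $\mathcal D(\Lambda)$ the set of the one or two triples attaining it.

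\begin{corollary}\label{desc}
Let $\pi\in\Irr(V)$, where $V\ne0$ is a space in case {\rm(B)} or an even-dimensional space in case {\rm(FJ)}.

{\rm(i)} Put $r=\sum_a\delta_a l(\lambda_a(\pi))+\sum_\rho r(\Lambda_\rho(\pi))$. Then $\ell_0(\pi)=r-1$ for even orthogonal groups, and $\ell_0(\pi)=r$ otherwise.

{\rm(ii)} The first descents, taken over all $W$ or both $b$, consist of the representations with partitions $\lambda_a(\pi)^-$ and triples in $\mathcal D(\Lambda_\rho(\pi))$, each occurring once. In case {\rm(FJ)} these are the parameters of $\sigma\otimes\omega_b$.

{\rm(iii)} If $\lambda_a(\pi)=\emptyset$ whenever $\epsilon_a=1$, then $m(\pi,\sigma)\le1$ for all $\sigma$. This applies to all unipotent and all cuspidal $\pi$.
\end{corollary}

In particular we obtain the descents of \cite[Theorem 1.1]{LW} with no largeness assumption, and in the Bessel case also for even $q$.

\begin{corollary}\label{cusp}
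Let $\pi\in\Irr(V)$ be unipotent cuspidal, let $k\ge1$, and let $\varsigma$ be the sign of $d_1(\pi)$.

{\rm(i)} If $V$ is quadratic of dimension $2k(k+1)+1$, then $\ell_0(\pi)=k$. The only nonzero first descent is the unipotent cuspidal representation with $d_1=2k\varsigma$.

{\rm(ii)} If $V$ is quadratic of dimension $2k^2$, then $\ell_0(\pi)=k-1$. On each $W$ the first descent is the unipotent cuspidal representation with $d_1=(2k-1)\varsigma$.

{\rm(iii)} If $V$ is symplectic of dimension $2k(k+1)$ and $q$ is odd, then $\ell_0(\pi)=k$. The first descent for $b$ is the cuspidal $\theta$-representation of $\Sp_{2k^2}(q)$ with $d_\chi=2k\varsigma\chi(-b)$.
\end{corollary}

Our signs are defined by character values at reflections. We do not translate them into the labels defined by theta lifts in \cite{LW,W3}.

Sections \ref{s2} and \ref{s3} construct the parameters. Section \ref{s4} reduces Theorem \ref{main} to reduced representations, Section \ref{s5} treats Deligne--Lusztig characters, and Section \ref{s6} completes the proofs. Cases (B) and (FJ) are handled together.

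\section{Harish-Chandra series}\label{s2}

\subsection{Parabolic induction}
Call $Y\subset V$ \emph{isotropic} if $Y\cap V^\perp=0$ and the form vanishes on $Y$; in case (B) this refers to $Q$. Then $V=Y\oplus W\oplus Y^\vee$, and the stabilizer of $Y$ is $(\GL(Y)\times G(W))\ltimes N(Y)$. Write $\tau\rtimes\sigma$ for the induced representation and $\tau^\perp$ for the adjoint of $\sigma\mapsto\tau\rtimes\sigma$. These operations and $m$ are extended linearly to real Grothendieck groups. The mixed model of the Weil representation \cite{Ge} gives
\begin{equation}\label{jac}
\tau\rtimes(\sigma\otimes\omega_b)=\big((\chi\circ\det)\tau\rtimes\sigma\big)\otimes\omega_b .
\end{equation}

We recall some facts from \cite{Z}. The ring $\bigoplus_k\mathbb R\Irr\GL_k(q)$ is generated by homogeneous primitive elements, that is, elements whose proper Jacquet modules vanish. Cuspidal representations are primitive and exist in every degree. The sum of derivatives $D\tau=\sum_{k\ge0}\tau^{(k)}$ is a ring homomorphism. For primitive $p$ we have $Dp=p+\wh(p)$, where $\wh$ is the Whittaker multiplicity; it is $1$ on cuspidal representations. Mackey's formula, with \eqref{jac} for Jacobi groups, gives for primitive $p,p'$
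\begin{equation}\label{heis}
p^\perp(p'\rtimes\pi)-p'\rtimes p^\perp\pi=\langle p,\,p'+p'^\vee\rangle\,\pi .
\end{equation}

\subsection{Reflections}
Fix $\rho\in\mathcal X$ and omit it from $z,\eta,\kappa$. Let $\sigma\in\Irr(W)$, and let $V$ be the sum of $W$ and a hyperbolic plane. Write $\rho\rtimes\sigma=\bigoplus_L I_L$, the sum being over the isotropic lines of $V$.

For isotropic vectors with $(y,y')\neq0$, the unique reflection taking $y$ to $y'$ is $r[y,y']=r_{y'-y,\,1/(y,y')}$. Let $J$ be the operator whose block $I_{\F y}\to I_{\F y'}$ is $\rho((y,y'))\,r[y,y']$, and whose blocks between orthogonal lines are zero. For a constituent $\sigma'$ of $\rho\rtimes\sigma$, put
\[
\ct(\sigma',\sigma)=\frac{\kappa(\sigma')-\kappa(\sigma)}{t-t^{-1}}.
\]

\begin{lemma}\label{refl}
{\rm(i)} $J$ is well defined and acts on $\sigma'$ by $\eta t^{h(W)}\ct(\sigma',\sigma)$.

{\rm(ii)} If $\rho'\in\mathcal X\setminus\{\rho\}$, then $\kappa=\kappa(\sigma)$ on every constituent of $\rho'\rtimes\sigma$. If $\tau\rtimes\sigma$ is irreducible, then $\kappa(\tau\rtimes\sigma)=\kappa(\sigma)$.

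{\rm(iii)} Let $\sigma$ be $\rho$-reduced, and define $d\in\mathbb R$ by $\kappa(\sigma)=[d]$. Then $\rho\rtimes\sigma=\sigma_+\oplus\sigma_-$ with $\sigma_\pm$ irreducible, $\ct(\sigma_\pm,\sigma)=\pm t^{\pm d}$, and $\dim\sigma_-=q^d\dim\sigma_+$.
\end{lemma}

\begin{proof}
Let $z$ be the scalar $\sigma(z_W)$. A reflection $r_{v,s}$ stabilizes an isotropic subspace $Y$ exactly when $v\perp Y$. It then acts trivially on $Y$, and these pairs $(v,s)$ map onto $\Sigma(W)$ with fibres of size $|Y|$. So the diagonal blocks of the reflection sum on $\tau\rtimes\sigma$ equal $|Y|z$. Taking traces proves the second part of (ii).

A reflection that moves $\F y$ takes it to a line not orthogonal to it. The reflections taking $\F y$ to $\F y'$ are the $r[y,cy']$ with $c\in\F^\times$, and $r[y,y']^{-1}r[y,cy']$ has Levi component $(c,1)$. Hence the $q-1$ corresponding terms of $z_V$ give equal maps $I_{\F y}\to I_{\F y'}$ on $\rho\rtimes\sigma$, and they cancel on $\rho'\rtimes\sigma$. Thus $z_V=qz+(q-1)J$ on the former and $z_V=qz$ on the latter. This proves (i) and (ii).

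In (iii), the endomorphism algebra has dimension two by \eqref{heis}, so $J^2=AJ+B$ for scalars $A,B$. There are $q^{h(W)}$ isotropic lines not orthogonal to a given one, and $r[y',y]=r[y,y']^{-1}$. So the diagonal blocks give $B=\eta^2q^{h(W)}$.

To find $A$, let $V=\F y\oplus W\oplus\F y'$ with $(y,y')=1$. The isotropic lines orthogonal to neither $y$ nor $y'$ are spanned by the vectors $y''=y'+v+s^{-1}y$ with $(v,s)\in\Sigma(W)$. The element $r[y,y']^{-1}r[y'',y']\,r[y,y'']$ fixes $y$ and sends $x\in\langle y,y'\rangle^\perp$ to $x+s(x,v)v$ modulo $y$. Its Levi component is therefore $(1,r_{v,s})$, and its weight is $\rho(s)$. Hence $A=(q-1)z$.

It follows that $x=\ct(\sigma',\sigma)$ satisfies $x^2=(t^d-t^{-d})x+1$. Since $J$ has trace zero, both roots occur, and their multiplicities have the stated ratio.
\end{proof}

\subsection{The series of a reduced representation}\label{series}
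Let $\sigma\in\Irr(W)$ be $\rho$-reduced. The endomorphism algebra of $\rho^n\rtimes\sigma$ has the standard basis indexed by the hyperoctahedral group $B_n$. Representatives of $B_n$ can be chosen in the isometry group of the $n$ added planes, which commutes with $G(W)$. So no cocycle occurs, and the algebra is the Iwahori--Hecke algebra of type $B_n$ generated by $J$ and the Hecke algebra of $\GL_n(q)$.

Howlett--Lehrer theory \cite{HL} now gives the following. The constituents $\sigma(\alpha,\beta)$ are indexed by bipartitions of $n$, with $\sigma((1),\emptyset)=\sigma_+$. Identify $\sigma(\alpha,\beta)$ with $s_\alpha\otimes s_\beta\in\Sym\otimes\Sym$, where $\Sym$ is the ring of symmetric functions. Also identify $\Sym$ with the span of the twists by $\rho\circ\det$ of the unipotent characters of general linear groups, with $s_{(k)}=\rho\circ\det$. Then the power sum $p_k$ is primitive, $\wh(p_k)=(-1)^{k-1}$, and $p_k\rtimes$ is multiplication by
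\[
P_k=p_k\otimes1+1\otimes p_k .
\]

By \eqref{heis}, every irreducible representation lies in exactly one such series. When both characters of $\mathcal X$ are induced from a reduced representation, the Hecke algebra is the tensor product of the two. By \eqref{heis} and Lemma \ref{refl}(ii), inducing one of them preserves reducedness and $\kappa$ for the other. This defines $(\alpha_\rho,\beta_\rho)$.

\begin{proof}[Proof of \eqref{dict}]
Let $V=W\oplus\F\xi$ and $v\in W$. In a Schr\"odinger model, the operators $\omega_b(r_{u,s})$ with $u\in\langle v,\xi\rangle$ are diagonal, with eigenvalues $\psi(bs\,\phi(u)^2)$ for linear forms $\phi$ with $\phi(\xi)=1$. Hence
\[
\sum_{c\in\F}\omega_b(r_{v+c\xi,s})=\chi(bs)\,t\eta_\chi .
\]
So $z^\rho_V$ acts on $\sigma\otimes\omega_b$ by $\chi(b)t\eta_\chi\,\sigma(z^{\rho\chi}_W)$. Since $\eta_\chi^2=\chi(-1)$,
\[
\kappa_1(\sigma\otimes\omega_b)=\chi(-b)\kappa_\chi(\sigma),\qquad
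\kappa_\chi(\sigma\otimes\omega_b)=\chi(b)\kappa_1(\sigma).
\]
By \eqref{jac}, tensoring with $\omega_b$ matches the series and their Hecke algebras, with $1$ and $\chi$ exchanged. A change of sign of $\kappa$ negates $d$ and exchanges $\sigma_+$ with $\sigma_-$, hence $\alpha$ with $\beta$.
\end{proof}

\section{Lusztig's classification}\label{s3}

A rational maximal torus of rank $n$ is given by a signed cycle type in $B_n$. Its group of points is $T=\prod_iT_i$, where a cycle of length $k_i$ and sign $\epsilon_i$ contributes a cyclic group $T_i$ of order $q^{k_i}-\epsilon_i$. The centralizer of this cycle in $B_{k_i}$ has order $2k_i$ and acts on $T_i$.

A \emph{matching} $\iota$ from $T$ to $T'$ is a bijection, preserving lengths and signs, from some cycles of $T$ to some cycles of $T'$, together with one of these $2k_i$ elements for each matched pair. Let $\epsilon(\iota)$ be the product of the signs of the matched cycles of $T$.

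For a character $\theta$ of $T$, take the Deligne--Lusztig character \cite{DL} of $\Sp(V)$ or $\SO(V)$, with the sign that makes its degree positive. We define $R_{T,\theta}$ as follows.
\begin{itemize}
\item For $\Sp(V)$, it is this character.
\item For an even quadratic space, it is the character induced to $\OO(V)$.
\item For an odd quadratic space, it is any virtual character of $G(V)$ extending it.
\item For a Jacobi group, it is $R_{T,\theta\vartheta}\otimes\omega_b$, where $\vartheta$ has order two on each $T_i$.
\end{itemize}
In the second case $R_{T,\theta}$ is fixed by the sign twist. As $m$ is invariant under twisting both arguments, the choice in the third case will never affect a multiplicity.

Each $\theta_i$ has an eigenvalue in $\mathcal A\sqcup\mathcal X$. The pairs $(T,\theta)$ with given multiplicities of eigenvalues correspond to the conjugacy classes $w$ of a group
\[
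\mathcal W=\prod_aS_{n_a}\times\prod_\rho B_{n_\rho}.
\]
A $j$-cycle of $S_{n_a}$ gives a cycle of length $j\delta_a$ and sign $\epsilon_a^j$. Call $\rho$ \emph{odd} or \emph{even} for $V$ according to the parity prescribed for $d_\rho$ after \eqref{rank}. Let $\sgn$ be the character of $\mathcal W$ which is the sign on $S_{n_a}$, the determinant on $B_{n_\rho}$ for odd $\rho$, and the sign of the underlying permutation for even $\rho$. For $E\in\Irr\mathcal W$, put
\[
R_E=|\mathcal W|^{-1}\sum_wE(w)\sgn(w)R_w .
\]
For even quadratic spaces this has a component on each of the two spaces of that dimension.

Let $e\ge0$. Put the numbers $e-i$, $1\le i\le e$, in the first row of a symbol for odd $i$ and in the second row for even $i$. Call $S\subset\{1,\dots,e\}$ \emph{balanced} if it has as many odd as even elements. Moving the entries with $i\in S$ to the other row gives the two $\beta$-sets of a bipartition $E(e,S)$ of $\lfloor e^2/4\rfloor$. Let $\mathcal F(e)=\{\pm1\}^e$, taken modulo $\pm1$ if $e$ is odd, and write $x^S=\prod_{i\in S}x_i$.

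We need the following part of Lusztig's classification, which holds for all $q$.

\begin{theorem}[Lusztig]\label{lus}
Fix partitions $\lambda=(\lambda_a)$ and integers $e_\rho\ge0$ of the parities of the $\rho$. In odd dimension fix the space, and for odd quadratic spaces work on $\SO(V)$. There are distinct irreducible representations $\pi_x$, $x\in\prod_\rho\mathcal F(e_\rho)$, with partitions $\lambda$ and the following properties.

{\rm(i)} For balanced $S=(S_\rho)$ and $E=\bigotimes_a\lambda_a\otimes\bigotimes_\rho E(e_\rho,S_\rho)$,
\[
R_{\lambda,S}:=R_E=\pm\prod_\rho2^{-\lfloor e_\rho/2\rfloor}\sum_xx^S\pi_x ,
\]
where the sign depends only on $\lambda$.

{\rm(ii)} $\pi_x$ is reduced exactly when the entries of each $x_\rho$ alternate. Every reduced representation arises exactly once in this way.

{\rm(iii)} If $\pi_x$ is reduced, the degrees of the two constituents of $\rho\rtimes\pi_x$ have ratio $q^{e_\rho}$.
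\end{theorem}

Part (i) is the Jordan decomposition \cite[4.23]{L2}, \cite{L3}, with the Fourier matrix of the family of a cuspidal symbol. For full orthogonal groups see \cite[\S1]{AMR}. For even $q$ that case follows by Clifford theory, since the characters of $\SO(V)$ are then determined by their uniform projections. Uniform projection preserves degrees and commutes with $\rho\rtimes$ and $\rho^\perp$, so (ii) and (iii) reduce to the corresponding facts for unipotent characters \cite{L1}. The Jacobi case follows from the symplectic case by \eqref{jac}.

\begin{corollary}\label{signs}
A reduced $\pi_x$ has $|d_\rho|=e_\rho$. For fixed $\lambda$ and $e$, the reduced $\pi_x$ realize each choice of signs of the nonzero even $d_\rho$ exactly once, and they have the same odd $d_\rho$. In case {\rm(B)}, and for Jacobi groups, every parameter of the prescribed parities occurs exactly once as the space varies.
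\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{lus}(iii) and Lemma \ref{refl}(iii).

The sign twist negates every $\kappa_\rho$. For odd $q$, multiplying the form by a nonsquare negates $\kappa_\chi$ and fixes $\kappa_1$. In even dimension the latter operation is realized by a similitude. The operations available in even dimension fix every $R_{T,\theta}$, so they permute the reduced $\pi_x$. They produce all the stated sign patterns, and by Theorem \ref{lus}(ii) there are as many patterns as reduced $\pi_x$.

For odd quadratic spaces, the two operations exchange the two extensions from $\SO(V)$ and the two spaces, and so produce all signs. For Jacobi groups use \eqref{dict}.
\end{proof}

\section{Reduction to reduced representations}\label{s4}

\subsection{Induction and multiplicities}

\begin{proposition}\label{ind}
In all dimensions, $m(\pi,\tau\rtimes\sigma)=m((D\tau)^\perp\pi,\sigma)$.
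\end{proposition}

\begin{proof}
Let $\pi$ belong to $V$ and $\tau\rtimes\sigma$ to $V'$, and call $\dim V'-\dim V$ the \emph{gap}.

\emph{Gap $1$.} Here $V$ is a hyperplane of $V'$. We restrict $\tau\rtimes\sigma$ to $G(V)$ by decomposing the set of isotropic $Y\subset V'$ of the relevant dimension. Such a $Y$ can meet $V^\perp$ only in case (FJ) with $\dim V$ odd. The centre of the Heisenberg group then acts trivially on the corresponding summand, which contributes nothing. By Witt's theorem the other $Y$ form at most two orbits: $Y\subset V$ and $Y\not\subset V$. The first contributes $m(\tau^\perp\pi,\sigma)$.

For the second, write $Y=X\oplus\F f$ with $X=Y\cap V$, and $V=X\oplus V_0\oplus X^\vee$ with $f\perp X^\vee$. Then $W=V_0\cap f^\perp$ is the space of $\sigma$. The stabilizer of $Y$ is $(\GL(X)\times G(W))\ltimes N(X)$, and it acts on $Y$ through the full mirabolic group $M$. By \cite[\S13]{Z},
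\[
\tau|_M=\bigoplus_{k\ge1}\Ind_{M_k}^M(\tau^{(k)}\otimes\psi_k).
\]
Here $M_k$ consists of the block upper triangular matrices whose last diagonal block is unitriangular of size $k$, and $\psi_k$ is the generic character of that block. By Frobenius reciprocity and \eqref{mult}, the $k$-th summand contributes $m((\tau^{(k)})^\perp\pi,\sigma)$.

For the other gaps it suffices, by multiplicativity of $D$, to show for primitive $p$ that
\[
A_p(\pi,\sigma):=m(\pi,p\rtimes\sigma)-m(p^\perp\pi,\sigma)-\wh(p)\,m(\pi,\sigma)
\]
vanishes.

\emph{Negative gap.} Choose a cuspidal $p'$ such that $(\pi,p'p\rtimes\sigma)$ has gap $1$. Applying the first case to $p'p$ and to $p'$ gives $A_p(\pi,\sigma)+A_p(p'^\perp\pi,\sigma)=0$. The second term has gap $1$, so both vanish.

\emph{Gap at least $3$.} We use induction on $\dim V'$. Choose a cuspidal $p'$ such that $(p'\rtimes\pi,p\rtimes\sigma)$ has gap $1$. Expanding and using \eqref{heis}, whose scalar is symmetric in $p$ and $p'$, we get
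\begin{multline*}
A_p(p'\rtimes\pi,\sigma)-A_p(\pi,p'^\perp\sigma)-A_p(\pi,\sigma)\\
=A_{p'}(p\rtimes\sigma,\pi)-A_{p'}(\sigma,p^\perp\pi)-\wh(p)A_{p'}(\sigma,\pi).
\end{multline*}
The first two terms on the left have gap $1$, and the first two on the right have gap $-1$. Finally, $A_{p'}(\sigma,\pi)=0$ by induction or by the earlier cases, since $p'\rtimes\pi$ belongs to a space of dimension $\dim V'-1$.
\end{proof}

Let $p,p'$ be primitive with $\wh(p)=\wh(p')=1$, of distinct degrees exceeding the ranks of the groups of $\pi$ and $\sigma$. Proposition \ref{ind} and \eqref{heis} give
\begin{equation}\label{stab}
m(p\rtimes\pi,\,p'\rtimes\sigma)=m(\pi,\sigma).
\end{equation}

\subsection{A trace identity}
Fix $\rho\in\mathcal X$ again.

\begin{lemma}\label{trace}
For irreducible $\pi\in\Irr(V)$ and $\sigma\in\Irr(W)$,
\[
\sum_{\sigma'}\ct(\sigma',\sigma)\,m(\pi,\sigma')
=\big(\kappa(\pi)-t^{-1}\kappa(\sigma)\big)m(\pi,\sigma)
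+t^{-1}\sum_{\pi'}\ct(\pi,\pi')\,m(\pi',\sigma),
\]
where $\sigma'$ and $\pi'$ run over the constituents of $\rho\rtimes\sigma$ and $\rho^\perp\pi$, with multiplicity.
\end{lemma}

\begin{proof}
Non-self-dual cuspidal representations of $\GL_k(q)$ exist for every $k\ge3$: take one attached to a faithful character of $\F_{q^k}^\times$. By \eqref{heis} and Lemma \ref{refl}(ii), inducing with one of large degree preserves irreducibility and $\kappa$, and commutes with $\rho\rtimes$ and $\rho^\perp$. By \eqref{stab} we may therefore assume $\dim V=\dim W+1$.

By Lemma \ref{refl}(i), the left side times $\eta t^{h(W)}$ is the trace of $J$ on $\Hom_{G(V)}(\pi,\rho\rtimes\sigma)$. We compute this trace on the two orbits of lines found above.

The lines in $V$ give $\rho\rtimes(\sigma|_{G(W_0)})$, where $W_0$ is a hyperplane of $W$. The compression of $J$ to this summand is the operator $J$ of $G(V)$. Its trace is $\eta t^{h(W)-1}\sum_{\pi'}\ct(\pi,\pi')m(\pi',\sigma)$.

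The lines not in $V$ give $\Ind_{G(W)}^{G(V)}\sigma$. For two such lines that are not orthogonal, exactly one of the $q-1$ reflections taking the first to the second lies in $G(V)$, namely $r[y,y']$ with $y'-y\in V$. So the compression of $J$ is the off-diagonal part of $z_V$. The diagonal part of $z_V$ is $\sigma(z_W)$. Hence this summand contributes $(\pi(z_V)-\sigma(z_W))\,m(\pi,\sigma)$.
\end{proof}

\subsection{Multiplicities within a pair of series}

\begin{proposition}\label{red}
Let $\pi,\sigma$ be $\rho$-reduced, and put $d=d_\rho(\pi)$, $d'=d_\rho(\sigma)$. Then $m(\pi,\sigma)=0$ unless $|d-d'|=1$, and
\[
m\big(\pi(\alpha,\beta),\sigma(\alpha',\beta')\big)=m(\pi,\sigma)\,\one\big((d,\alpha,\beta)\sim(d',\alpha',\beta')\big).
\]
\end{proposition}

\begin{proof}
Put $c=m(\pi,\sigma)$. By Proposition \ref{ind} and \eqref{heis}, every $m(\rho^n\rtimes\pi,\rho^{n'}\rtimes\sigma)$ is a multiple of $c$. So we may assume $c>0$.

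Since $\pm t^{\pm d'}=[d'\pm1]-t^{-1}[d']$, Proposition \ref{ind} and Lemma \ref{trace} give
\[
m(\pi,\sigma_+)+m(\pi,\sigma_-)=c,\qquad
[d'+1]\,m(\pi,\sigma_+)+[d'-1]\,m(\pi,\sigma_-)=[d]\,c .
\]
Thus $|d-d'|\le1$, and equality holds by parity. By symmetry we may take $d=d'+1$. Then $m(\pi,\sigma_-)=0$, and exchanging the roles of $\pi$ and $\sigma$ gives $m(\pi_+,\sigma)=0$.

Apply the same two results to $(\pi_+,\sigma)$, using $\rho^\perp\pi_+=\pi$. They give
\[
m(\pi_+,\sigma_+)+m(\pi_+,\sigma_-)=c,\qquad
t^{d'}m(\pi_+,\sigma_+)-t^{-d'}m(\pi_+,\sigma_-)=t^{d'}c .
\]
Altogether,
\begin{equation}\label{low}
m(\pi,\sigma_-)=m(\pi_+,\sigma)=m(\pi_+,\sigma_-)=0 .
\end{equation}

View $m$ as a bilinear form on $\Sym\otimes\Sym$, as in \S\ref{series}. Put $\mathsf E=\sum_ks_{(1^k)}$. By Pieri's rule, the asserted formula defines the form
\[
m_0(u,u')=c\,\langle(\mathsf E\otimes\mathsf E^\perp)u,u'\rangle .
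\]
Both forms satisfy
\[
m(u,P_ku')=m(P_k^\perp u,u')+(-1)^{k-1}m(u,u'),
\]
and the same identity with the arguments exchanged. For $m$ this is Proposition \ref{ind}. For $m_0$ it follows from $p_k^\perp\mathsf E=(-1)^{k-1}\mathsf E$.

Suppose $\Delta=m-m_0$ is nonzero in bidegree $(n,n')$, with $n+n'$ minimal. In this bidegree, $\Delta$ vanishes whenever either argument lies in the ideal generated by the $P_k$. Both $\Sym\otimes1$ and $1\otimes\Sym$ map onto the quotient by this ideal. Hence
\[
\Delta(s_\alpha\otimes1,\,1\otimes s_{\beta'})\ne0
\quad\text{for some }\alpha\vdash n,\ \beta'\vdash n'.
\]

If $n\ge2$, remove a box from $\alpha$ to get $\gamma\ne\emptyset$. Every term of $P_1(s_\gamma\otimes1)$ has a nonempty first partition, so $m_0$ pairs it to zero with $1\otimes s_{\beta'}$. The corresponding values of $\Delta$ are therefore nonnegative. Their sum is zero, so each is zero. One of the terms is $s_\alpha\otimes1$, a contradiction.

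The case $n'\ge2$ is excluded in the same way, using $P_1(1\otimes s_\gamma)$ in the second argument. The cases $n,n'\le1$ are excluded by the definition of $c$ and by \eqref{low}.
\end{proof}

\section{Multiplicities of Deligne--Lusztig characters}\label{s5}

The following formula is of the type obtained in \cite{R,LMS}. We prove it in a way that covers every $q$.

\begin{proposition}\label{unif}
For spaces of opposite parity,
\[
m(R_{T,\theta},R_{T',\theta'})=\sum_\iota\epsilon(\iota),
\]
where $\iota$ runs over the matchings, including the empty one, that carry each matched component of $\theta$ to the corresponding component of $\theta'$.
\end{proposition}

\begin{proof}
Adding a positive cycle is induction by a primitive element with $\wh=1$, namely a signed Deligne--Lusztig character of a Coxeter torus of $\GL_k$. Adding long positive cycles of different lengths to $T$ and $T'$ changes neither side, by \eqref{stab}. So we may assume that both tori have rank $n$, with $T$ belonging to $V$, $T'$ belonging to $W$, and $\dim V-1=\dim W=2n$.

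Let $(\mathbf G,\mathbf H)$ be the pair of algebraic groups $(\SO(V),\SO(W))$ in case (B), and $(\Sp(W),\Sp(W))$ in case (FJ). Let $\omega$ be $1$ or the character of $\omega_b$, respectively. Put
\[
I(T,T')=\frac1{|\mathbf H(\F)|}\sum_{u\in\mathbf H(\F)\text{ unipotent}}Q^{\mathbf G}_T(u)\,Q^{\mathbf H}_{T'}(u)\,\omega(u),
\]
where the Green functions are normalized to be positive at $1$.

\emph{Step 1: the character formula.} An element $g\in\mathbf H(\F)$ determines a decomposition $W=W'\oplus W''$, with $g'=g|_{W'}$ having no eigenvalue $1$ and $g''=g|_{W''}$ unipotent. The character formula \cite[4.2]{DL} gives
\[
R_{T',\theta'}(g)=\sum_KR_{T'_K,\theta'_K}(g')\,R_{T'_{K^c},1}(g''),
\]
where $K$ runs over the sets of cycles forming a maximal torus of $G(W')$.

The same formula holds for $R_{T,\theta}$, with the first factor taken on $G(W')$, the second on the odd space complementary to $W'$, and an extra factor $\prod_{i\in K}\epsilon_i$. In case (B) this factor is the ratio of the normalizing signs for odd and even orthogonal groups. In case (FJ) it comes from the formula $\omega(g')=\prod_{i\in K}\epsilon_i\vartheta(y_i)$, valid when $g'$ has no eigenvalue $1$ and has semisimple part $y\in T_K$ \cite{Ge,Ho}.

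Now sum over $g$. By the orthogonality of Green functions \cite[6.9]{DL}, the sum over $g'$ becomes a sum over matchings of $K$ with a set of cycles of $T'$, and over the $y\in T_K$ with all $y_i\ne1$. We obtain
\begin{equation}\label{sum}
m(R_{T,\theta},R_{T',\theta'})=\sum_\iota I(T_\iota,T'_\iota)\prod_{i\text{ matched}}\epsilon_i\big(\one(\iota\text{ carries }\theta_i\text{ to }\theta')-|T_i|^{-1}\big).
\end{equation}
Here $\iota$ runs over all matchings, and $T_\iota,T'_\iota$ consist of the unmatched cycles.

Put
\[
I^0(T,T')=\sum_\iota\prod_{i\text{ matched}}\epsilon_i|T_i|^{-1}.
\]
If $I$ is replaced by $I^0$ in \eqref{sum}, the terms $|T_i|^{-1}$ cancel and the asserted formula results. So it suffices to prove $I=I^0$.

We do this by induction on $n$, for all fields at once; the case $n=0$ is trivial. By the induction hypothesis, $I(T,T')-I^0(T,T')$ is the difference of the two sides of the proposition. In particular it is an integer.

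\emph{Step 2: extension of the field.} For odd $j$, let $I_j$ and $I^0_j$ be the same quantities over $\F_{q^j}$, for tori with the same signed cycles and the character $\psi\circ\mathrm{Tr}$.

For every $q$, a Green function is, up to sign, the alternating trace of Frobenius composed with a Weyl group element on the cohomology of the Springer fibres $\mathcal B_u$. This is due to Lusztig \cite{L4} and Shoji \cite[Theorem 5.5]{Sh}. The Weil character is also the trace function of a complex, compatibly with field extensions \cite{GH}. By the Grothendieck trace formula, $|\mathbf H(\F_{q^j})|\,I_j$ is a finite linear combination of functions $j\mapsto\zeta^j$ with $\zeta\ne0$.

The same is then true of $I_j-I^0_j$ after clearing denominators. Such a combination vanishes for all odd $j$ if it vanishes for all large odd $j$. Since $I_j-I_j^0$ is an integer and $I^0_j\to1$, it remains to show that $I_j\to1$.

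\emph{Step 3: the limit.} The term $u=1$ tends to $1$, by the degree formula. There are finitely many unipotent classes. In every characteristic, $2\dim\mathcal B_u^{\mathbf G}=\dim C_{\mathbf G}(u)-n$, and likewise for $\mathbf H$ \cite[II.10.15]{Spa}. In case (FJ), $|\omega(u)|^2=|\ker(u-1)|$ by \cite{Ho}. By Deligne's bound on Frobenius eigenvalues, the geometric class of $u$ therefore contributes $O(q^{jA/2})$, where
\[
A=\begin{cases}
\dim C_{\mathbf G}(u)-\dim C_{\mathbf H}(u)-2n&\text{in case (B)},\\
\dim\ker(u-1)-2n&\text{in case (FJ)}.
\end{cases}
\]
For $u\neq1$ we have $A<0$. This is clear in case (FJ). In case (B), $C_{\mathbf G}(u)/C_{\mathbf H}(u)$ injects into the fixed locus of $u$ on $\mathbf G/\mathbf H$, which is an irreducible variety of dimension $2n$. This locus is proper, because $\mathbf G$ is simple of adjoint type and so its points act faithfully.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

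\subsection{The reduced case}
Take data $(\lambda,e)$ and $(\mu,e')$ as in Theorem \ref{lus}, for spaces of opposite parity, with $|e_\rho-e'_\rho|=1$ for all $\rho$.

\begin{lemma}\label{alm}
We have
\[
m(R_{\lambda,S},R_{\mu,S'})=\prod_a\Big(\sum_{\gamma\pc\lambda_a,\ \gamma\pc\mu_a}\epsilon_a^{|\gamma|}\Big)\prod_\rho\one(S_\rho=S'_\rho).
\]
\end{lemma}

\begin{proof}
The sum in Proposition \ref{unif} is a product over the eigenvalues. For $\rho\in\mathcal X$, the factor is a signed count of the partial signed bijections fixed by $(w,w')\in B_n\times B_{n'}$. It is thus the character of
\[
\bigoplus_j\bigoplus_{F\in\Irr B_j}\Ind_{B_j\times B_{n-j}}^{B_n}(F\epsilon\boxtimes1)\boxtimes\Ind_{B_j\times B_{n'-j}}^{B_{n'}}(F\boxtimes1),
\]
where $\epsilon$ is the product of the signs of the cycles. For $a\in\mathcal A$ the same holds with symmetric groups, and with the constant $\epsilon_a^j$ in place of $\epsilon$. After twisting by $\sgn$, Pieri's rule gives the stated factor for $a$.

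For $\rho$, let $(\alpha,\beta)$ be the bipartition on the side where $\rho$ is odd, and $(\alpha',\beta')$ the one on the other side. Twisting by $\sgn$ turns these into $(\beta^t,\alpha^t)$ and $(\alpha'^t,\beta'^t)$, and twisting by $\epsilon$ exchanges the two partitions. So Pieri's rule gives the factor $\one(\alpha\pc\alpha',\ \beta'\pc\beta)$.

Let the even one of $e_\rho,e'_\rho$ be $2k$.
\begin{itemize}
\item If the odd one is $2k+1$, then $(\alpha,\beta)$ has $k$ more boxes than $(\alpha',\beta')$, and $\beta$ has at most $k$ parts. The condition becomes $\alpha=\alpha'$, $\beta=\beta'+(1^k)$.
\item If the odd one is $2k-1$, then $(\alpha',\beta')$ has $k$ more boxes than $(\alpha,\beta)$, and $\alpha'$ has at most $k$ parts. The condition becomes $\alpha'=\alpha+(1^k)$, $\beta'=\beta$.
\end{itemize}
In both cases it says that the longer symbol comes from the shorter one by adding $1$ to every entry and inserting $0$ in its unmoved position. This means $S_\rho=S'_\rho$.
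\end{proof}

\begin{proposition}\label{base}
Formula \eqref{law} holds for reduced $\pi$ and $\sigma$.
\end{proposition}

\begin{proof}
By Proposition \ref{red} we may assume $|d_\rho(\pi)-d_\rho(\sigma)|=1$ for all $\rho$. Let $(\pi_x)$ and $(\sigma_{x'})$ be the families of Theorem \ref{lus} containing $\pi$ and $\sigma$. For an odd quadratic space, extend the members from $\SO$ so that the given representation is among them.

Put $c=\prod_am_a(\lambda_a,\mu_a)$ and $f_\rho=\max(e_\rho,e'_\rho)$. Theorem \ref{lus}(i) and Lemma \ref{alm} give
\begin{equation}\label{four}
\sum_{x,x'}m(\pi_x,\sigma_{x'})\,x^Sx'^{S'}=c\prod_\rho2^{f_\rho-1}\one(S_\rho=S'_\rho).
\end{equation}
The overall sign is fixed by taking $S=S'=\emptyset$, when the left side is nonnegative.

Compare that choice with $S_\rho=S'_\rho=\{i,i+1\}$ for a single $\rho$, where $i+1<f_\rho$. The two sums are equal and the multiplicities are nonnegative. Hence
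\begin{equation}\label{supp}
m(\pi_x,\sigma_{x'})\ne0\ \Longrightarrow\ x_{\rho,i}\,x_{\rho,i+1}=x'_{\rho,i}\,x'_{\rho,i+1}\quad(i+1<f_\rho).
\end{equation}

Consider the function
\[
\Phi(x,x')=\prod_\rho\prod_{i=1}^{f_\rho-1}\frac{1-y_{i}\,y_{i+1}}2 ,
\]
where $y$ is the longer of $x_\rho,x'_\rho$ if $f_\rho-i$ is odd, and the shorter if $f_\rho-i$ is even. On the support in \eqref{supp}, $\Phi$ is the indicator function of the pairs in which all vectors alternate.

Expanding $\Phi$ gives monomials $x^Sx'^{S'}$ with balanced $S,S'$. If $S_\rho$ and $S'_\rho$ are both nonempty, their least elements have different parities. So only the constant term has $S=S'$, and this term is $\prod_\rho2^{1-f_\rho}$. By \eqref{four}, the sum of $m(\pi_x,\sigma_{x'})$ over the reduced pairs equals $c$.

By Corollary \ref{signs}, these pairs differ exactly in the signs of the nonzero even $d_\rho$. Only one of them has $|d_\rho(\pi_x)-d_\rho(\sigma_{x'})|=1$ for all $\rho$, namely $(\pi,\sigma)$. The others have multiplicity zero by Proposition \ref{red}. Hence $m(\pi,\sigma)=c$.
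\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{red} once for each $\rho\in\mathcal X$, and then Proposition \ref{base}. This gives \eqref{law}. Formula \eqref{dict} was proved in \S\ref{series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{desc}]
If $m_a(\lambda,\mu)\ne0$, then $\mu\supset\lambda^-$; and $m_a(\lambda,\lambda^-)=1$. The triples related to $(d,\alpha,\beta)$ have first entry $d-1$ or $d+1$. The unique smallest ones of these two kinds are $(d-1,\alpha,\beta^-)$ and $(d+1,\alpha^-,\beta)$, and their weights are the amounts by which they lower \eqref{rank}. By Corollary \ref{signs}, every resulting parameter occurs exactly once. This proves (i) and (ii).

For (iii), the conditions $\gamma\pc\lambda$ and $\gamma\pc\mu$ confine the column lengths of $\gamma$ to independent intervals:
\[
\max(\lambda^t_{j+1},\mu^t_{j+1})\le\gamma^t_j\le\min(\lambda^t_j,\mu^t_j).
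\]
So for $\epsilon_a=-1$ the sum defining $m_a$ is a product of alternating sums, each equal to $0$ or $\pm1$. Also $m_a(\emptyset,\mu)\le1$ for every $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cusp}]
All partitions in the parameter of $\pi$ are empty. We have $|d_1|=2k+1$, $2k$, $2k+1$ in the three cases, and for odd $q$ we have $|d_\chi|=1$, $0$, $0$ respectively. By Corollary \ref{desc}, the first descent moves $d_1$ one step towards $0$. It changes $d_\chi=\pm1$ to $0$, and $d_\chi=0$ to either of $\pm1$.

In (ii) the two signs of $d_\chi$ belong to the two spaces $W$, by the proof of Corollary \ref{signs}. In (iii) they belong to the two values of $b$, and \eqref{dict} identifies the descent.
\end{proof}

\end{document}
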